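# A short proof, without ergodicity, of the rate for estimating a division rate on a genealogical tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Doumic, Hoffmann, Krell and Robert bounds the risk of a kernel estimator of a cell division rate by $\varpi_n^{-1}(\log n)^{1/2}n^{-s/(2s+1)}$, where $\varpi_n$ is a threshold. We give a short elementary proof that uses no invariant measure, ergodic theorem or mixing inequality. It treats all observation trees at once, and it removes the logarithm and the spectral assumptions. The hypotheses of the theorem as printed need two corrections, which we justify by counterexamples. We also obtain the same rate, for a least-squares estimator, under the printed smoothness hypothesis.

## 1. Introduction

### Model and estimator

Cells are the nodes $u$ of the infinite binary tree with root $\emptyset$. We write $|u|$ for the generation of $u$ and $u^j$ for its ancestor $j$ generations back, so that $u^0=u$.

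Cell $u$ is born with size $X_u>0$ and grows exponentially at a rate $\tau_u\in[\tau_-,\tau_+]\subset(0,\infty)$. At size $x$ it divides at rate $B(x)$. If $Y_u$ is its size at division, both children are born with size $Y_u/2$.

Put $b(x)=B(x)/x$. After a change of variables, the construction in [1, §6.1] defines $Y_u$ as the smallest solution of
$$\int_{X_u}^{Y_u}b(x)\,dx=\tau_ue_u. \tag{1}$$
The *clocks* $e_u$ are independent standard exponential variables. They are independent of the *environment* $(X_\emptyset,(\tau_u)_u)$. In [1] the growth rates form a Markov chain; here their joint law is arbitrary.

We observe $(X_u,\tau_u)_{u\in T}$, where $T$ is a deterministic set of $n$ nodes, closed under taking parents. The "sparse tree" (one lineage) and the "full tree" of [1] are two examples. Let $c_u\in\{0,1,2\}$ be the number of children of $u$ in $T$, so that $\sum_{u\in T} c_u=n-1$. For any family $(W_u)$, write
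$$\overline W=\frac1n\sum_{u\in T}c_uW_u .$$

Fix $s>0$ and $c_0>0$, and set $k=\lceil s\rceil$ and $h=c_0n^{-1/(2s+1)}$. Let $K$ be bounded and compactly supported, with $\int K=1$ and $\int t^iK(t)\,dt=0$ for $1\le i<k$. Put $K_h=h^{-1}K(\cdot/h)$. The estimator of [1], with threshold $\varpi>0$, is
$$\widehat B(y)=\frac{y\,N(y)}{\overline R(y)\vee\varpi},\qquad R_u(y)=\frac1{\tau_u}\mathbf 1\{X_u\le y\le Y_u\},$$
where
$$N(y)=\frac1{2n}\sum_{u\in T}K_h(X_u-y/2)=\frac1n\sum_{u\in T}c_uK_{2h}(Y_u-y)+O\Big(\frac1{nh}\Big). \tag{2}$$
The last term is the contribution of the root.

For $\sigma>0$ and $l=\lceil\sigma\rceil-1$, the norm $\|f\|_{\mathcal H^\sigma(J)}$ is $\sup_J|f|$ plus the Hölder constant of order $\sigma-l$ of $f^{(l)}$ on $J$. For $\sigma\le0$ it means $\sup_J|f|$. The *risk* of $\widehat B$ on $\mathcal D=[a,a']$ is $\big(\mathbb E\|\widehat B-B\|^2_{L^2(\mathcal D)}\big)^{1/2}$.

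### Known results

Let $\mathcal F$ be the class of continuous $B\ge0$ such that
$$\int_0^rb\le L,\qquad \int_r^{2r}b\ge\ell,\qquad B(x)\ge mx^\lambda\quad(x\ge r),$$
for given positive constants $r,m,\lambda,\ell,L$. Theorem 2 of [1] states that, for $\varpi=\varpi_n\to0$, the risk is
$$O\big(\varpi_n^{-1}(\log n)^{1/2}n^{-s/(2s+1)}\big) \tag{3}$$
uniformly over $\mathcal C=\{B\in\mathcal F:\|B\|_{\mathcal H^s(\mathcal D)}\le M\}$. Here $a\ge r/2$, and $a$ exceeds a constant $d$ that depends on $\mathcal F$ but not on $M$. The theorem also assumes:

- two-sided bounds on the transition kernel of the growth rates, and $2^\lambda>\tau_+/\tau_-$;
- an exponential moment for $X_\emptyset^\lambda$;
- a numerical drift condition;
- for the full tree, an ergodic rate below $1/2$.

Its proof [1, §§5.3–5.7] verifies minorisation, aperiodicity and drift conditions, and applies Baxendale's quantitative ergodic theorem. It then estimates the invariant density, proves two covariance inequalities, and sums them separately over the two trees.

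The later rate proofs that I know also pass through ergodicity. Krell [2] follows the same route for one lineage, with more general flows and no logarithm. Krell and Schmisser [3] use geometric ergodicity and $\beta$-mixing to obtain a nearly minimax adaptive estimator along one trajectory. Bitseki Penda, Hoffmann and Olivier [4] obtain adaptive upper bounds and a minimax lower bound on the full tree. They assume a constant growth rate, a bounded state space and an ergodic rate below $1/2$.

Central limit theorems in ergodic settings appear in [5, 6]. Bitseki Penda and Delmas [5] suggest that the results of [1] should extend to ergodic rates in $(1/2,1)$.

### The result

Fix $\mathcal D=[a,a']$ with $r/2<a<a'$. Fix also a compact interval $I\subset(0,\infty)$ containing $\mathcal D$ in its interior; it may be arbitrarily close to $\mathcal D$. We use two conditions on a continuous $B\geq 0$:

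$$B(x)\ge mx^\lambda\ \ (x\ge r),\qquad \int_0^ab\le L,\qquad \|B\|_{\mathcal H^s(\mathcal D)}\le M; \tag{A}$$

$$\|B\|_{\mathcal H^{s-j}(2^jI)}\le M\qquad (0\le j\le k). \tag{H}$$

We also define a second estimator. Let $V$ be the space of piecewise polynomials of degree less than $k$ on $J=\lceil n^{1/(2s+1)}\rceil$ equal subintervals of $\mathcal D$, extended by zero. Set $\widetilde B(y)=y\,\widetilde b(y)$, where $\widetilde b\in V$ is the unique solution of
$$\int_{\mathcal D}\widetilde b\,f\,(\overline R\vee\varpi)=\frac1n\sum_{u\in T}c_uf(Y_u)\qquad\text{for all }f\in V. \tag{4}$$

**Theorem.** *Suppose $\mathbb EX_\emptyset<\infty$. There are constants $\kappa,C,n_1>0$ such that the following hold for every $n\ge n_1$, every $T$ with $n$ nodes and every $0<\varpi\le\kappa$.*

*(a) Under (A) and (H),*
$$\sup_{y\in\mathcal D}\Big(\mathbb E\big(\widehat B(y)-B(y)\big)^2\Big)^{1/2}\le C\varpi^{-1}n^{-s/(2s+1)}.$$

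*(b) Under (A) alone,*
$$\Big(\mathbb E\|\widetilde B-B\|_{L^2(\mathcal D)}^2\Big)^{1/2}\le C\varpi^{-1}n^{-s/(2s+1)}.$$

*The constants depend only on $r,m,\lambda,L,M,s,\tau_\pm,\mathcal D,I,K,c_0$ and a bound on $\mathbb EX_\emptyset$.*

Integrating (a) over $\mathcal D$ gives (3) without the logarithm, with $d=r/2$ and any $c_0$. The constant threshold $\varpi=\kappa$ gives the rate $n^{-s/(2s+1)}$ with no loss. None of the four assumptions listed above is needed, nor is the constant $\ell$. In particular, the extension suggested in [5] holds.

### Two corrections to the printed statement

Statement (3) is false uniformly over $\mathcal C$, as Section 3 shows. Our hypotheses correct it in two places.

1. **Cells must be able to reach $\mathcal D$.** Condition (A) bounds $\int_0^ab$ rather than $\int_0^rb$. If $a\le r$, which is the case treated in [1, Lemma 4], every $B\in\mathcal C$ satisfies (A). If $a>r$, each $B\in\mathcal C$ satisfies (A) with some $L$, but no estimator is uniformly consistent over $\mathcal C$.

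2. **The bias of $\widehat B$ depends on $B$ outside $\mathcal D$.** The kernel reaches beyond $\mathcal D$, and a cell born at size $y$ comes from a division at size $2y$. This is the reason for (H). Part (b) shows that (H) can be dropped if the estimator is changed.

Conditions of both kinds already appear in [3].

### The idea

Earlier proofs show that $N$ and $\overline R$ each converge. We prove only that $N-b\overline R$ is small and that $\overline R$ is bounded below. Up to a bias $O(h^s)$, each summand of $N-b\overline R$ is centred by integrating out just $k+1$ clocks, so distant summands become orthogonal. The lower bound on $\overline R$ comes from an explicit event on the clocks.

Centring a count by its hazard times an at-risk indicator is the classical method of Aalen and Ramlau-Hansen [7, 8]. Identity (5) below is a conditional form of [1, Proposition 2] and also appears in [3]. Estimator (4) adapts the least-squares approach of [9, 10].

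## 2. Proof of the theorem

Throughout, $C$ denotes a constant as in the theorem. Note that $X_u$ and $Y_u$ depend only on the environment and on the clocks of $u$ and its ancestors, and that $X_u$ does not depend on $e_u$.

Given everything except $e_u$, equation (1) shows that $Y_u\ge y$ has probability $\exp(-\tau_u^{-1}\int_{X_u}^yb)$ for $y\ge X_u$. Differentiate in $y$ and integrate out any further clocks. If $\mathcal G$ is generated by the environment and any set of clocks not containing $e_u$, we obtain:
$$\text{given }\mathcal G,\quad Y_u\text{ has density }\ b(y)\,\mathbb E[R_u(y)\mid\mathcal G]\ \le\ b(y)/\tau_-. \tag{5}$$
These conditional expectations are integrals over the remaining clocks, so they are defined for all $y$ simultaneously.

### Summing on the tree

Call $(u,v)$ a *$j$-pair* if $|v|\le|u|$ and the last common ancestor of $u$ and $v$ is $u^j$. In that case none of $u^0,\dots,u^{j-1}$ is $v$ or an ancestor of $v$.

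**Lemma 1.** *If $\gamma_j\ge0$ and $\mathbb E[\Delta_u\Delta_v]\le\gamma_j$ for all $j$-pairs in $T$ and all $j\geq0$, then*
$$\mathbb E\,\overline\Delta^{\,2}\le\frac8n\sum_{j\ge0}2^j\gamma_j .$$

*Proof.* Given $u$ and $j$, fewer than $2^{j+1}$ nodes $v$ form a $j$-pair $(u,v)$, and each has $c_v\le2$. Expanding the square gives
$$n^2\,\mathbb E\overline\Delta^{\,2}\le2\sum_uc_u\sum_j2^{j+2}\gamma_j .\qquad\square$$

### The denominator is bounded below

**Lemma 2.** *Under (A), there is a constant $\kappa>0$ such that $\mathbb P(\inf_{\mathcal D}\overline R<\kappa)\le C/n$ for $n\geq2$.*

*Proof.* Put $q=2^{-\lambda}$, $\beta=\lambda\tau_+/m$ and $Z_u=(X_u^\lambda-(r/2)^\lambda)_+$. By (1) and the lower bound on $B$,
$$Y_u^\lambda\le(X_u\vee r)^\lambda+\beta e_u\le r^\lambda+Z_u+\beta e_u .$$
Hence each child $v$ of $u$ satisfies $Z_v\le q(Z_u+\beta e_u)$. Iterating,
$$Z_u\le(2^{-|u|}X_\emptyset)^\lambda+\beta\sum_{i=1}^{|u|}q^ie_{u^i}. \tag{6}$$

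Define $\delta,\varepsilon,\Lambda>0$ by
$$2\delta=a^\lambda-(r/2)^\lambda,\qquad \varepsilon\beta\sum_{i\ge1}i^2q^i=\delta,\qquad \tau_-\Lambda=L+M\log(a'/a),$$
and consider the event
$$A_u=\{e_u>\Lambda\}\cap\{e_{u^i}\le\varepsilon i^2\text{ for }1\le i\le|u|\}.$$
Its probability is at least $p=\exp(-\Lambda)\prod_{i\ge1}(1-\exp(-\varepsilon i^2))>0$.

On $A_u$ we have $Y_u>a'$, by (1) and $\int_0^{a'}b\le\tau_-\Lambda$. By (6) we also have $X_u\le a$, unless $2^{|u|}<\delta^{-1/\lambda}X_\emptyset$. There are at most $2\delta^{-1/\lambda}X_\emptyset$ such exceptional nodes. Therefore
$$\tau_+\inf_{\mathcal D}\overline R\ \ge\ S-\frac{4\delta^{-1/\lambda}X_\emptyset}{n},\qquad\text{where } S=\frac1n\sum_{u\in T}c_u\mathbf 1_{A_u},\quad\mathbb ES\ge\frac p2 .$$

Let $(u,v)$ be a $j$-pair with $j\ge1$. Let $A_u'\supset A_u$ keep only the conditions on the clocks of $u^0,\dots,u^{j-1}$. Then $A_u'$ is independent of $A_v$, so
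$$\operatorname{Cov}(\mathbf 1_{A_u},\mathbf 1_{A_v})\le\mathbb P(A_u'\setminus A_u)\le\gamma_j:=\sum_{i\ge j}\exp(-\varepsilon i^2).$$
For $j=0$ the covariance is at most $1\le\gamma_0$. Since $\sum_j2^j\gamma_j<\infty$, Lemma 1 gives $\operatorname{Var}S\le C/n$.

By Chebyshev's and Markov's inequalities, outside an event of probability at most $C/n$ we have both $S\ge p/4$ and $4\delta^{-1/\lambda}X_\emptyset/n\le p/8$. Take $\kappa=p/(8\tau_+)$. $\square$

### Each generation gains one derivative

For $|u|\ge k$, let $\mathcal G_u$ be generated by the environment and all clocks except those of $u^0,\dots,u^k$.

**Lemma 3.** *Under (A) and (H), the density (5) of $Y_u$ given $\mathcal G_u$ has $\mathcal H^s(I)$-norm at most $C$.*

*Proof.* We use three elementary facts on a fixed compact interval. Multiplication is bounded on $\mathcal H^\sigma$. The space $\mathcal H^\sigma$ embeds in $\mathcal H^{\sigma'}$ for $\sigma'\le\sigma$. For $\sigma>-1$ and absolutely continuous $f$, we have $\|f\|_{\mathcal H^{\sigma+1}}\le C(\|f\|_\infty+\|f'\|_{\mathcal H^\sigma})$.

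For $0\le i\le k$, let $g_i$ be the density of $Y_{u^i}$ given $\mathcal G_u$, and let $\pi_i(y)=\mathbb P(X_{u^i}\le y\le Y_{u^i}\mid\mathcal G_u)\in[0,1]$. By (5) and $X_{u^i}=Y_{u^{i+1}}/2$,
$$g_i=\frac{b\,\pi_i}{\tau_{u^i}}\quad(i\le k),\qquad\qquad \pi_i(y)=\int_0^{2y}g_{i+1}-\int_0^yg_i\quad(i<k). \tag{7}$$

We show, for $j=k,k-1,\dots,0$, that
$$\|g_i\|_{\mathcal H^{s-j}(2^lI)}\le C\qquad\text{for all }0\le i,l\le j .$$
For $j=k$ this follows from $g_i\le b/\tau_-$ and (H). Assume it for some $j\geq1$, and let $i,l\le j-1$. Then $\pi_i'=2g_{i+1}(2\,\cdot)-g_i$ is bounded in $\mathcal H^{s-j}(2^lI)$, so $\pi_i$ is bounded in $\mathcal H^{s-j+1}(2^lI)$. By (H), so is $b$, and hence so is $g_i$.

The case $j=0$ is the lemma. $\square$

### Proof of (a)

Take $n$ so large that $\mathcal D+2h\operatorname{supp}K\subset I$. Fix $y\in\mathcal D$ and put
$$W_u=K_{2h}(Y_u-y)-b(y)R_u(y).$$
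Then $|W_u|\le C/h$, and the density bound in (5) gives $\mathbb EW_u^2\le C/h$.

For $|u|\ge k$, let $g_0$ be the density in Lemma 3. By (5), Taylor's formula and the vanishing moments of $K$,
$$\big|\mathbb E[W_u\mid\mathcal G_u]\big|=\Big|\int K(t)\big(g_0(y+2ht)-g_0(y)\big)\,dt\Big|\le Ch^s. \tag{8}$$

Set $\Delta_u=W_u-\mathbb E[W_u\mid\mathcal G_u]$ for $|u|\ge k$, and $\Delta_u=0$ for the fewer than $2^k$ other nodes. By (2) and (8),
$$\big|N(y)-b(y)\overline R(y)-\overline\Delta\big|\le C\big(h^s+(nh)^{-1}\big).$$

For a $j$-pair with $j>k$, the variable $\Delta_v$ is $\mathcal G_u$-measurable, so $\mathbb E[\Delta_u\Delta_v]=0$. For $j\le k$, Cauchy–Schwarz gives $\mathbb E[\Delta_u\Delta_v]\le C/h$. Lemma 1 therefore gives $\mathbb E\overline\Delta^{\,2}\le C/(nh)$. With our choice of $h$,
$$\mathbb E\big(N(y)-b(y)\overline R(y)\big)^2\le Cn^{-2s/(2s+1)}.$$

Finally,
$$\Big|\frac{N}{\overline R\vee\varpi}-b\Big|\le\frac{|N-b\overline R|}{\varpi}+b\,\mathbf 1\{\overline R<\varpi\}.$$
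By Lemma 2, the last term has second moment at most $C/n$. Multiplying by $y\le a'$ proves (a). $\square$

### Proof of (b)

Write $\|\cdot\|$ for the norm of $L^2(\mathcal D)$. For $f\in V$, put $\Delta_u(f)=f(Y_u)-\int fbR_u$. By (5), $\mathbb E\Delta_u(f)^2\le C\|f\|^2$, and $\Delta_u(f)$ has mean zero given everything except $e_u$.

Lemma 1 thus applies with $\gamma_j=0$ for $j\ge1$. It gives $\mathbb E\overline\Delta(f)^2\le C\|f\|^2/n$. Let $\Xi$ be the norm of the linear form $f\mapsto\overline\Delta(f)$ on $V$. Summing over an orthonormal basis of $V$ gives $\mathbb E\,\Xi^2\le CJ/n$.

Piecewise Taylor expansion gives $b^*\in V$ with $\|b-b^*\|\le CJ^{-s}$. Put $w=\overline R\vee\varpi\in[\varpi,C]$ and $f=\widetilde b-b^*$. By (4),
$$\int f^2w=\overline\Delta(f)+\int f(b-b^*)w-\int fb\,(w-\overline R).$$
By Cauchy–Schwarz,
$$\varpi\|f\|\le\Xi+CJ^{-s}+C\varpi\,\mathbf 1\{\inf_{\mathcal D}\overline R<\varpi\}.$$
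Lemma 2 and the choice of $J$ finish the proof. $\square$

## 3. Why the printed hypotheses must be corrected

This section is not used in the proof above.

Take any class $\mathcal F$, any law of the growth rates, and either observation scheme. In particular, the side conditions of [1] may be in force. For example, those for the sparse tree hold when the growth rate is constant and $m$ is large.

Let $X_\emptyset=r/2$, $\varpi_n=1/\log n$ and $a'>r$. Let $K$ be supported in $[0,\infty)$, as in [1]. Choose a $C^\infty$ function $B_0\in\mathcal F$ and $M>\|B_0\|_{\mathcal H^s(\mathcal D)}$. The interval $\mathcal D$ may lie arbitrarily far to the right, so no choice of $d$ excludes the following examples.

**Proposition.** *There is $c>0$ such that, for all large $n$:*

1. *The supremum of the risk of $\widehat B$ over those $B\in\mathcal C$ that equal $B_0$ on $[0,a']$ is at least $ch^{-1/2}$.*
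2. *If $\sup I<2a'$, the supremum over those $B\in\mathcal C$ that equal $B_0$ on $[0,\sup I]$ is at least $ch^{1/2}$.*
3. *If $a>r$, the supremum over $\mathcal C$ of the risk of any estimator is at least $c$.*

Item 1 contradicts (3) for every $s$. Item 2 shows that, for $s>1/2$, smoothness on a neighbourhood of $\mathcal D$ does not repair it. Item 3 shows that the bound on $\int_0^ab$ cannot be dropped.

*Proof.* For items 1 and 2, fix $z\ge a'$ and let $B_t(x)=B_0(x)+t(x-z)_+$. This belongs to $\mathcal C$ for all $t\ge0$.

Keep $n$, the clocks and the environment fixed, and let $t\to\infty$. The sizes converge almost surely to those of a *wall model*, in which cells follow $B_0$ but must divide on reaching size $z$. This follows from (1) by induction on generations, since the generalised inverse of $y\mapsto\int_0^yB_0(x)x^{-1}dx$ has only countably many discontinuities.

Translations are continuous in $L^2$, and the denominators converge almost everywhere and are at least $\varpi_n$. So $\widehat B$ converges in $L^2(\mathcal D)$. By Fatou's lemma, it suffices to bound the risk from below in the wall model.

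In that model write $b(x)=B_0(x)/x$. Identity (5) holds on $(0,z)$. Given the environment, each $Y_u$ also has an atom at $z$ of mass at least $p_0=\exp(-\tau_-^{-1}\int_0^zb)>0$.

*Item 1.* Take $z=a'$. Uniformly on $\mathcal D$,
$$\mathbb EN(y)=\theta_nK_{2h}(a'-y)+O(1),\qquad\theta_n\ge p_0/2 .$$
For small $h$, we have $\|K_{2h}(a'-\cdot)\|_{L^2(\mathcal D)}=(2h)^{-1/2}\|K\|_2$. The denominator of $\widehat B$ is bounded above, so $|N|\le C|\widehat B|$ on $\mathcal D$. Jensen's inequality gives the claim.

*Item 2.* Take $z=2y_0$ with $\max(r,a,\tfrac12\sup I)<y_0<a'$. Given the environment, every $X_u$ with $u\ne\emptyset$ has an atom of mass at least $p_0$ at $y_0$. Apart from these atoms, the $X_u$ and $Y_u$ have uniformly bounded densities on $\mathcal D$. Since $\tau_uR_u(y)=\mathbf 1\{X_u\le y\}-\mathbf 1\{Y_u<y\}$, on $\mathcal D$ we have
$$\mathbb E\overline R(y)=\theta_n\mathbf 1\{y\ge y_0\}+F_n(y).$$
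Here $p_0/(2\tau_+)\le\theta_n\le1/\tau_-$ for $n\geq6$, and the $F_n$ are uniformly bounded and uniformly Lipschitz.

By (2) and (5), uniformly for $y_0-h/\|K\|_\infty\le y<y_0$,
$$\mathbb E\big[N(y)-b(y)\overline R(y)\big]=\theta_nb(y_0)\int_{(y_0-y)/(2h)}^\infty K+o(1)\ \ge\ \tfrac12\theta_nb(y_0)+o(1).$$
Also $b(y_0)>0$ and $|N-b\overline R|\le C|\widehat B-B_0|+C\varpi_n$. Thus $\mathbb E|\widehat B-B_0|$ is bounded away from zero on an interval of length $h/\|K\|_\infty$, which gives the claim.

*Item 3.* Fix $r<r'<\min(a,2r)$. Let $\psi\ge0$ be continuous, nonzero and supported in $[r,r']$. Let $\phi\ge0$ be continuous, zero on $[0,r']$ and equal to a small constant $\eta>0$ on $\mathcal D$. Both $B_0+t\psi$ and $B_0+t\psi+\phi$ belong to $\mathcal C$.

Run both models with the same clocks and environment. As $t\to\infty$, with probability tending to one every cell of $T$ divides by size $r'$, and then the two data sets coincide. By the triangle inequality, any estimator has supremum risk at least $\frac12\eta\,(a'-a)^{1/2}$. $\square$

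**Remark 1 (the case $s\le1/2$).** Here the case $j=0$ of (H) suffices for the integrated risk of $\widehat B$, so the threshold $1/2$ in item 2 is sharp.

To see this, run the proof of (a) with $k=0$. The function $\pi_0$ is a difference of two distribution functions and takes values in $[0,1]$. Hence $\int|\pi_0(y+t)-\pi_0(y)|^2dy\le2|t|$. The left side of (8) therefore has $L^2(\mathcal D)$-norm at most $C(h^s+h^{1/2})\le Ch^s$. The other estimates are integrated over $\mathcal D$ unchanged.

**Remark 2 (the exponents in (H)).** The original proof needs these exponents too. Its bias bound rests on [1, Lemma 5], which asserts that the stationary density $g$ of $Y_u$ lies in $\mathcal H^s(\mathcal D)$.

Take $\tau_u\equiv1$, $r<a<a'<2a$ and $1\le j<s$. Let $B$ be $C^\infty$ outside $2^j\mathcal D$. In the stationary regime, (7) reads
$$g=b\pi,\qquad 2g(2y)=\pi'(y)+g(y),$$
with $b,\pi>0$ on $[a,\infty)$. If $g\in\mathcal H^s(\mathcal D)$, these identities give successively $g\in\mathcal H^{s-1}(2\mathcal D),\dots,g\in\mathcal H^{s-j}(2^j\mathcal D)$. The induction of Lemma 3 shows that $g$ is smooth on $2^{j+1}\mathcal D$. Hence $\pi\in\mathcal H^{s-j+1}(2^j\mathcal D)$, which forces $b=g/\pi\in\mathcal H^{s-j}(2^j\mathcal D)$.
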